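\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{pro}{Property}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{The maximum of solutions of semilinear equations\\ on convex domains of high eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a positive solution of $\Delta u=-f(u)$, with $f\geq0$, that vanishes on the boundary of a convex planar domain. Such a solution may be unstable, and its level sets need not be convex. We show that the ratio of the eigenvalues of its Hessian at the maximum is nevertheless comparable to the deficit in Payne's inequality for the distance from the maximum to the boundary. The constants depend only on a normalised Lipschitz bound for $f$, and not on the domain. We also bound this ratio from below in terms of the shape of the domain alone. This extends Steinerberger's exponential bound for the torsion function to all such equations. It also shows that on every convex domain, up to a constant, the torsion function has the most eccentric maximum among all solutions with non-decreasing $f$. For superlinear $f$ the eccentricity is bounded independently of the domain.
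\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be bounded, open and convex, and let $u\in C^2(\Om)\cap C(\overline\Om)$ be a positive solution of
\begin{equation}\label{eqn:main}
\left\{\begin{array}{rll}
\Delta u&=-f(u)&\text{in }\Om,\\
u&=0&\text{on }\pa\Om.
\end{array}\right.
\end{equation}
Let $X^*$ be a point where $u$ attains its maximum $M$, and let $0\leq\mu_1\leq\mu_2$ be the eigenvalues of $-D^2u(X^*)$. Their sum is $f(M)$, so both are determined by the ratio
\begin{equation*}
\cR(u)=\mu_1/\mu_2 .
\end{equation*}
When $\cR(u)>0$, the level sets close to $X^*$ are approximately ellipses with axes in the ratio $\cR(u)^{-1/2}$. Our aim is to find the size of $\cR(u)$, uniformly over all convex domains.

This question has been studied for two linear equations. For the torsion function $v$, which corresponds to $f=1$, Steinerberger \cite{St} proved that $\cR(v)$ is at worst exponentially small in the ratio of diameter to inradius. Beck \cite{B1} obtained matching upper and lower bounds for $\cR(v)$ when the height of the domain decays in a uniform way away from its thickest part. In \cite{B2} he did so for the first Dirichlet eigenfunction of any convex planar domain. In both cases the solution has a hidden concavity, by the theorems of Makar-Limanov \cite{ML} and of Brascamp and Lieb \cite{BL}. In \cite{B1}, this concavity supplies the sign needed to apply the Harnack inequality to second derivatives.

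For general $f$ there is no such concavity. Hamel, Nadirashvili and Sire \cite{HNS} found solutions of \eqref{eqn:main} with non-convex level sets, and Zhang \cite{Zh} has found stable ones. Cabr\'e and Chanillo \cite{CC} proved that semi-stable solutions on smooth, positively curved domains have $\cR(u)>0$ (see also \cite{DGM}), but their nodal line argument gives no estimate. We will assume neither stability nor smoothness of $\pa\Om$. Our only hypothesis is the following, in which $K\geq1$.

\begin{pro}\label{pro:f}
The function $f$ is continuous on $[0,M]$, with $0\leq f\leq Kf(M)$, and
\begin{equation*}
|f(s)-f(t)|\leq K\,\frac{f(M)}{M}\,|s-t|\qquad\text{for }s,t\in[\tfrac12M,M].
\end{equation*}
\end{pro}

If $f\geq0$ is locally Lipschitz, then $f(M)>0$ by the strong maximum principle, so Property \ref{pro:f} holds for some $K$. For $f(t)=\lambda t^q$ with $q\geq0$ it holds with $K=\max\{1,q\}$, for every solution on every domain.

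\begin{rem}
Property \ref{pro:f} is assumed throughout. The positive constants $c$, $C$ depend only on $K$ and may change from line to line. We write $A\asymp B$ when $cB\leq A\leq CB$.
\end{rem}

\subsection{A one-dimensional approximation for $u$}

For $0\leq t\leq M$, set
\begin{equation*}
G(t)=2\int_t^Mf(s)\ud s,\qquad S(t)=\int_t^M\frac{\ud s}{\sqrt{G(s)}},\qquad r=S(0).
\end{equation*}
The inverse $U=S^{-1}$ solves $U''=-f(U)$ with $U(0)=M$, $U'(0)=0$ and $U(r)=0$. Thus $U(|y|)$ solves \eqref{eqn:main} on the strip $|y|<r$, and has the same maximum as $u$. We compare $u$ with it by means of
\begin{equation*}
P=G(u)-|\nabla u|^2,\qquad d=S(u),
\end{equation*}
where $d$ is extended by $r$ outside $\Om$. A classical gradient bound, which goes back to Payne \cite{Pa} (see \cite{Sp}, \cite{Mo}, \cite{MP}), gives
\begin{equation}\label{eqn:Payne}
P\geq0,\qquad d\text{ is $1$-Lipschitz on }\R^2,\qquad r\leq\dist(X^*,\pa\Om).
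\end{equation}
Lemma \ref{lem:Payne} contains a proof for non-smooth $\Om$.

Rigid motions, dilations and multiplication of $u$ by a constant change neither $\cR(u)$ nor $K$. We call $u$ \emph{normalised} if
\begin{equation*}
X^*=0,\qquad r=1,\qquad f(M)=1,\qquad -D^2u(0)=\begin{pmatrix}\eps&0\\0&1-\eps\end{pmatrix},\quad 0\leq\eps\leq\tfrac12 .
\end{equation*}
Then $\eps\leq\cR(u)\leq2\eps$, and $\Om$ contains the unit disc $B_1$. Writing $X=(x,y)$, we have
\begin{equation}\label{eqn:graphs}
\Om=\{x_-<x<x_+,\ -h_-(x)<y<h_+(x)\}
\end{equation}
for concave functions $h_\pm$, and $h_\pm'$ will denote their right derivatives. The function
\begin{equation*}
\phi=\tfrac12\left(d^2-y^2\right)
\end{equation*}
vanishes for the solution on the strip. Our first result is that the single number $\eps$ controls $\phi$ all the way to the boundary.

\begin{thm}\label{thm:approx}
Let $u$ be normalised. Then
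\begin{equation}\label{eqn:interior}
|\phi|+|\nabla\phi|\leq C\eps\qquad\text{in }B_{3/4}.
\end{equation}
If $\eps\leq c$, then on every vertical chord $I_x$ of $\Om$ with $|x|\leq\frac12$,
\begin{equation}\label{eqn:chord}
|h_\pm(x)-1|+\sup_{I_x}|\phi|+\int_{I_x}\left(P+u_x^2\right)\ud y\leq C\eps,
\end{equation}
and for all $x\in(x_-,x_+)$,
\begin{equation}\label{eqn:wedge}
\sgn(x)\,h_\pm'(x)\leq C\eps,\qquad h_\pm(x)\leq1+C\eps(1+|x|).
\end{equation}
\end{thm}

The proof, in Section \ref{sec:approx}, uses the sign of $P$ in place of concavity. The inequality $P\geq0$ implies that $\phi-y\phi_y\geq0$. The mean of this expression over a circle about the origin involves only the Fourier modes of $\phi$ of order $0$ and $2$, and this allows us to bound it by $\eps$.

\subsection{The Hessian of $u$ at its maximum}

Our main theorem identifies $\cR(u)$ with the deficit in the last inequality of \eqref{eqn:Payne}.

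\begin{thm}\label{thm:Hessian}
For every convex $\Om$ and every positive solution of \eqref{eqn:main},
\begin{equation}\label{eqn:deficit}
\cR(u)\asymp1-\frac{r}{\dist(X^*,\pa\Om)}.
\end{equation}
Moreover, for every direction $n$ and every $X$ with $|X-X^*|\leq cr$,
\begin{equation}\label{eqn:ball}
-\tfrac12\,\pa_n^2u(X^*)\leq-\pa_n^2u(X)\leq-2\,\pa_n^2u(X^*).
\end{equation}
\end{thm}

For the torsion function $r=\sqrt{2M}$, and for the first eigenfunction, with eigenvalue $\lambda$, we have $r=\pi/(2\sqrt\lambda)$. So one formula covers both the exponentially large eccentricities of \cite{St} and the polynomially large ones of \cite{B2}.

We next bound $\cR(u)$ from below by a quantity that depends only on the domain. It measures how closely some part of $\Om$ resembles a strip.

\begin{defn}\label{defn:J}
Let $\ell$ be the minimal width of $\Om$. Given any Cartesian coordinates, write $\Om$ as in \eqref{eqn:graphs}, and set $\theta=\min\{1,|h_+'|+|h_-'|\}$ on $(x_-,x_+)$ and $\theta=1$ elsewhere. For $\gamma>0$, define
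\begin{equation*}
\cJ_\gamma(\Om)=\inf\int_{\R}e^{-\gamma|s|}\,\theta(x+\ell s)\ud s,
\end{equation*}
where the infimum is over all choices of coordinates and all $x\in\R$.
\end{defn}

\begin{thm}\label{thm:geometric}
There is a constant $\gamma=\gamma(K)$ such that
\begin{equation}\label{eqn:geometric}
\cR(u)\geq c\,\cJ_\gamma(\Om)\geq\frac{c}{\gamma}\exp\left(-\frac{\gamma}{2}\,\frac{\diam\Om}{\ell}\right).
\end{equation}
If $f$ is non-decreasing, this holds with $\gamma=\pi$.
\end{thm}

Since $\ell$ is at least twice the inradius, this extends Steinerberger's bound from $f=1$ to every $f$ with Property \ref{pro:f}. The value $\pi$ cannot be lowered, because the torsion function of an $N\times1$ rectangle has $\cR(v)\asymp e^{-\pi N/2}$.

\subsection{Comparison with the torsion function}

The torsion function is in fact the extremal case of Theorem \ref{thm:geometric} on every domain.

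\begin{thm}\label{thm:torsion}
Let $v$ be the torsion function of $\Om$. If $f$ is non-decreasing, then every positive solution of \eqref{eqn:main} satisfies
\begin{equation*}
\cR(u)\geq c\,\cR(v).
\end{equation*}
\end{thm}

This is not a local comparison: by \cite[Proposition 2.4]{B1}, the maxima of $u$ and $v$ may be separated by a fixed fraction of the diameter.

At the other extreme, Proposition \ref{prop:super} shows that $\cR(u)\asymp1$ for superlinear $f$, however long the domain. For $f(t)=t^q$ with $q>1$, Lin \cite{Li} proved that least energy solutions have convex level sets, and positive solutions have recently been shown to be unique \cite{CLPZZ}, \cite{BCDT}. We do not use these results. Proposition \ref{prop:ellipse} displays the sublinear, linear and superlinear regimes on a single family of domains.

All of our results concern points where the global maximum is attained. We do not know whether the constant in Theorem \ref{thm:torsion} can be taken independent of $K$.

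\section{The torsion function and other nonlinearities}\label{sec:compare}

In this section we take Theorems \ref{thm:approx}, \ref{thm:Hessian} and \ref{thm:geometric} as given. Theorem \ref{thm:torsion} follows from Theorem \ref{thm:geometric} and the next proposition.

\begin{prop}\label{prop:torsion}
The torsion function satisfies $\cR(v)\leq C\cJ_\pi(\Om)$, with $C$ an absolute constant.
\end{prop}

\begin{proof}
Dilate so that $\ell=1$. Then $\Om$ contains a disc of radius $\frac13$, so $M\geq\frac1{36}$. By \eqref{eqn:Payne} we have $\frac15\leq r\leq\frac12$ and $|\nabla v|\leq1$. Fix coordinates and a number $x$ as in Definition \ref{defn:J}. After a reflection we may assume that $X^*_1\leq x$, where the subscript denotes the first coordinate. By \eqref{eqn:ball} there is an absolute constant $c_0\in(0,1)$ such that
\begin{equation}\label{eqn:Z}
-v_x(Z)\geq c\,\cR(v),\qquad Z=X^*+(c_0,0).
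\end{equation}
Define $\theta^+=\min\{1,(-h_+')_++(-h_-')_+\}$ on $(x_-,x_+)$, and $\theta^+=1$ on $[x_+,\infty)$. This function is non-decreasing, and $\theta^+\leq\theta$.

For small $\tau\in(0,1)$, the difference quotient $g(X)=\tau^{-1}\left(v(X)-v(X+\tau e_1)\right)$ is harmonic in $\Om_\tau=\Om\cap(\Om-\tau e_1)$ and continuous on its closure. Let $X\in\pa\Om_\tau$. If $X\in\pa\Om$, then $g(X)\leq0$. Otherwise $X+\tau e_1\in\pa\Om$, and a supporting line at this point shows that
\begin{equation*}
v(X)\leq\dist(X,\pa\Om)\leq\tau\,\theta^+(X_1+\tau).
\end{equation*}
In both cases $g(X)\leq\theta^+(X_1+1)$.

The domain $\Om_\tau$ lies in a strip of width $1$. By comparison with rectangles in this strip, the part of $\pa\Om_\tau$ at distance more than $k$ from $Z$ has harmonic measure at most $Ce^{-\pi k}$ at $Z$. We split $\pa\Om_\tau$ into the pieces $X_1\leq Z_1+1$ and $Z_1+k<X_1\leq Z_1+k+1$, $k\geq1$. As $Z_1\leq x+1$, this gives
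\begin{equation*}
g(Z)\leq C\sum_{k\geq0}e^{-\pi k}\,\theta^+(x+k+3)\leq C\int_0^\infty e^{-\pi s}\,\theta(x+s)\ud s.
\end{equation*}
Now let $\tau\to0$, use \eqref{eqn:Z}, and take the infimum.
\end{proof}

We turn to superlinear equations. Let $F(t)=\int_0^tf(s)\ud s$.

\begin{prop}\label{prop:super}
If $tf(t)\geq(2+\sigma)F(t)$ on $[0,M]$, for some $0<\sigma\leq1$, then $\cR(u)\geq c\sigma$.
\end{prop}

\begin{proof}
Let $u$ be normalised. We may assume that $\eps$ is small enough for \eqref{eqn:chord} to hold. By concavity, after a reflection in $x$ we have $h_+'(0)+h_-'(0)\leq0$. Set $\alpha=h_+'(0)$ and $e=(1,\alpha)$. Then $|\alpha|\leq C\eps$ by \eqref{eqn:chord} and concavity. For $x>0$ we have $h_+'\leq\alpha$ and $h_-'\leq-\alpha$. Hence the outer normal $n$ satisfies $e\cdot n\geq0$ on $\pa\Om\cap\{x>0\}$.

We use the Rellich vector field
\begin{equation*}
Y=\left(|\nabla u|^2-2F(u)\right)e-2(e\cdot\nabla u)\nabla u,
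\end{equation*}
which is divergence free. The function $u$ is Lipschitz by \eqref{eqn:Payne}, and $u\in H^2(\Om)$ since $\Om$ is convex \cite[Theorem 3.2.1.2]{Gr}. So $Y\in H^1(\Om)$, and $Y\cdot n=-|\nabla u|^2\,e\cdot n$ on $\pa\Om$. The divergence theorem on $\Om\cap\{x>\frac14\}$ gives, with $I=I_{1/4}$,
\begin{equation*}
\int_I\left(u_y^2-u_x^2-2\alpha u_xu_y-2F(u)\right)\ud y\leq0.
\end{equation*}

Set $E(s)=G(U(s))-2F(U(s))$ for $0\leq s\leq1$, and $E(s)=E(1)$ for $s>1$. We will use the elementary bounds \eqref{eqn:profile} below for the profile $U$, which also give $|\nabla u|\leq C$. Substituting $u_y^2=G(u)-P-u_x^2$ and applying \eqref{eqn:chord}, we obtain $\int_IE(d)\ud y\leq C\eps$. Since $|E'(s)|\leq Cs$, we have $|E(d)-E(|y|)|\leq C|\phi|$. Therefore \eqref{eqn:chord} gives $\int_0^1E\leq C\eps$. On the other hand,
\begin{equation*}
\int_0^1E=\int_0^1\left(U'^2-2F(U)\right)=\int_0^1\left(Uf(U)-2F(U)\right)\geq\sigma\int_0^1F(U)\geq c\sigma,
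\end{equation*}
because $F(U(s))\geq F(M)-Cs^2$ and $2F(M)=U'(1)^2\geq c$.
\end{proof}

\begin{prop}\label{prop:ellipse}
Let $\Om=\{x^2/N^2+y^2<1\}$ with $N\geq1$, and let $u$ be a positive solution with $f(t)=\lambda t^q$. Then, with constants depending only on $q$,
\begin{equation*}
\cR(u)\asymp N^{-2}\quad(0\leq q<1),\qquad \cR(u)\asymp N^{-1}\quad(q=1),\qquad \cR(u)\asymp1\quad(q>1).
\end{equation*}
\end{prop}

\begin{proof}
The case $q>1$ follows from Proposition \ref{prop:super}. The case $q=1$ is due to Beck. By \cite[Theorem 1.2]{B2}, on a convex domain of minimal width $1$ in the $y$ direction, the first eigenfunction satisfies $-u_{xx}(X^*)\asymp ML^{-2}$. Here $L$ is the largest number such that the height of the domain is at least $1-L^{-2}$ on an interval of length $L$. For the rescaled ellipse $L\asymp N^{1/2}$, and $u_{xy}(X^*)=0$ by symmetry.

Let $q<1$, where we may take $\lambda=1$. The curvature of $\pa\Om$ is at least $N^{-2}$, so $h_+''\leq-N^{-2}$ in any coordinates. Hence $\theta\geq\frac14N^{-2}$ outside a set of length $\frac12$, and Theorem \ref{thm:geometric} gives $\cR(u)\geq cN^{-2}$.

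For the upper bound we may assume that $N$ is large, and by \eqref{eqn:deficit} it suffices to show that $r\geq1-CN^{-2}$. Set $k=2/(1-q)$, so that $r=(M/M_1)^{1/k}$ for a constant $M_1=M_1(q)$. For small $\tau>0$, let $V$ be the even solution of $V''=\tau-V^q$ with $V(0)=M_1$. Its first zero is
\begin{equation*}
y_\tau=\int_0^{M_1}\left(2\int_t^{M_1}(s^q-\tau)\ud s\right)^{-1/2}\ud t\in[1,1+C\tau].
\end{equation*}
On the lens $\{|y|<1-x^2/N^2\}\subset\Om$, define
\begin{equation*}
w=\rho(x)^kV\left(y/\rho(x)\right),\qquad\rho(x)=y_\tau^{-1}\left(1-x^2/N^2\right).
\end{equation*}
Then $w$ vanishes on the boundary of the lens, $w_{yy}=\tau\rho^{k-2}-w^q$, and $|w_{xx}|\leq C_0N^{-2}\rho^{k-2}$ with $C_0$ independent of $\tau$. Taking $\tau=C_0N^{-2}$ gives $-\Delta w\leq w^q$.

The same inequality holds for $w_s=s^kw(\cdot/s)$, $0<s<1$, whose support is compact in $\Om$. Suppose that $t=\max w_s/u$ exceeds $1$. At a point where this maximum is attained, $tu-w_s$ has a minimum, while $-\Delta(tu-w_s)\geq(t-t^q)u^q>0$. This is impossible, so $w_s\leq u$. Letting $s\to1$ gives $M\geq y_\tau^{-k}M_1$, that is, $r\geq y_\tau^{-1}$.
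\end{proof}

\section{The approximation of $u$ by $U$}\label{sec:approx}

In this section we prove Theorem \ref{thm:approx}. We begin with \eqref{eqn:Payne}, which we prove by a two-point argument of the kind used by Andrews and Xiong \cite{AX}.

\begin{lem}\label{lem:Payne}
The statements in \eqref{eqn:Payne} hold.
\end{lem}

\begin{proof}
For $\eta>0$, let $g>0$ solve $gg'=-f-\eta(1+t)g$ on $[0,M]$, backwards from $g(M)=\eta$. Then $g^2\to G$ uniformly as $\eta\to0$. The function $z=\int_0^ug(t)^{-1}\ud t$ satisfies $\Delta z=-f(u)/g(u)-g'(u)|\nabla z|^2$. So
\begin{equation}\label{eqn:z}
\Delta z=\eta(1+u)\qquad\text{wherever }|\nabla z|=1.
\end{equation}
Suppose that $z(X)-z(Y)-|X-Y|$ has a positive maximum over $\overline\Om\times\overline\Om$, attained at $(X,Y)$. Then $u(X)>u(Y)$, $X\in\Om$ and $|\nabla z(X)|=1$.

If $Y\in\Om$, then also $|\nabla z(Y)|=1$, and translating both points together gives $\Delta z(X)\leq\Delta z(Y)$. This contradicts \eqref{eqn:z}. If $Y\in\pa\Om$, then $z-\dist(\cdot,\pa\Om)$ is maximal at $X$, and $Y$ is a nearest boundary point to $X$. The distance to the supporting line at $Y$ is affine on $\Om$, and is at least $\dist(\cdot,\pa\Om)$, with equality at $X$. Hence $\Delta z(X)\leq0$, which again contradicts \eqref{eqn:z}.

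Thus $|\nabla u|\leq g(u)$, and letting $\eta\to0$ gives $P\geq0$. So the continuous function $d$ satisfies $|\nabla d|\leq1$ on $\{0<d<r\}$, and is therefore $1$-Lipschitz. The last inequality follows because $d(X^*)=0$ and $d=r$ on $\pa\Om$.
\end{proof}

From now on $u$ is normalised. Since $f\leq K$, and $f\geq\frac12$ on $[M-\frac{M}{2K},M]$, we have $G(t)\asymp M-t$ and $S(t)\asymp\sqrt{M-t}$. In particular $M\asymp1$, and so $|f(t)-1|\leq C(M-t)$. The function $a=-U'=\sqrt{G(U)}$ has $a'=f(U)$. Therefore, for $0\leq s\leq1$,
\begin{equation}\label{eqn:profile}
M-U(s)\asymp s^2,\qquad a(s)\asymp s,\qquad|a'(s)-1|\leq Cs^2 .
\end{equation}
The key quantity in the proof is
\begin{equation*}
\Pi=\phi-y\phi_y .
\end{equation*}

\begin{lem}\label{lem:phi}
We have $\phi\in C^2(\Om)$, and its second order Taylor polynomial at $0$ is $\frac12\eps(x^2-y^2)$. In $\Om$,
\begin{equation}\label{eqn:Pi}
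|\phi_x|\asymp|u_x|,\qquad\Pi\asymp P+|\nabla\phi|^2\geq0,\qquad|\Delta\phi|\leq A_0\Pi,
\end{equation}
where $A_0$ depends only on $K$. If $f$ is non-decreasing, then $\Delta\phi\leq0$ in $\Om$.
\end{lem}

\begin{proof}
Let $W=\frac12S^2$, so that $\phi=W(u)-\frac12y^2$. At $t=U(s)$, $s>0$, we have
\begin{equation*}
W'(t)=-\frac{s}{a(s)},\qquad W''(t)=\frac{a(s)-sa'(s)}{a(s)^3}.
\end{equation*}
By \eqref{eqn:profile}, $-W'\asymp1$, $W'(M)=-1$ and $|W''|\leq C$. If $f$ is non-decreasing, then $a$ is concave and $W''\geq0$. Since $\nabla u=0$ where $u=M$, the function $W(u)$ is $C^2$, with Hessian $W'(u)D^2u+W''(u)\nabla u\otimes\nabla u$; terms containing $W''(u)$ are read as $0$ where $u=M$. This gives the Taylor polynomial, and $\phi_x=W'(u)u_x$ gives the first relation in \eqref{eqn:Pi}.

The formulae above also give $W''G-W'f=1$ and $W'^2G=2W$. The first of these identities yields
\begin{equation*}
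\Delta\phi=-W'(u)f(u)+W''(u)|\nabla u|^2-1=-W''(u)P.
\end{equation*}
The second yields
\begin{equation*}
W'(u)^2P=2W(u)-|\nabla W(u)|^2=2\phi+y^2-\phi_x^2-(\phi_y+y)^2=2\Pi-|\nabla\phi|^2 .
\end{equation*}
The remaining claims follow from these two equations and $P\geq0$.
\end{proof}

The next lemma is the step at which the Hessian at one point controls the solution on a set of unit size. Let $(s,\varphi)$ be polar coordinates, and let $\langle\cdot\rangle_s$ denote the mean over $\pa B_s$.

\begin{lem}\label{lem:mean}
For $0<s<1$, we have $\langle\Pi\rangle_s\leq C\eps s^2$ and $|\langle e^{2i\varphi}\phi\rangle_s|\leq C\eps s^2$.
\end{lem}

\begin{proof}
Set $m_0(s)=\langle\phi\rangle_s$, $m_2(s)=\langle e^{2i\varphi}\phi\rangle_s$ and $p(s)=s^{-3}(s^2m_2)'$. Since $y\pa_y=\sin^2\varphi\,s\pa_s+\frac12\sin2\varphi\,\pa_\varphi$, an integration by parts in $\varphi$ gives
\begin{equation}\label{eqn:mean}
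\langle\Pi\rangle_s=m_0-\tfrac12sm_0'+\tfrac12s^2\operatorname{Re}p .
\end{equation}
The Laplacian in polar coordinates gives
\begin{equation*}
(sm_0')'=s\langle\Delta\phi\rangle_s,\qquad p'=s^{-1}\langle e^{2i\varphi}\Delta\phi\rangle_s .
\end{equation*}
By Lemma \ref{lem:phi}, $p\to\eps$ and $m_0,\,sm_0'\to0$ as $s\to0$. Let $J(s)=\int_0^st^{-1}\langle\Pi\rangle_t\ud t$. This is finite because $\Pi=O(|X|^2)$, and non-decreasing because $\Pi\geq0$. Integrating the two equations and using $|\Delta\phi|\leq A_0\Pi$, we find
\begin{equation*}
|p-\eps|\leq CJ,\qquad|m_0|+|sm_0'|\leq Cs^2J .
\end{equation*}
So \eqref{eqn:mean} gives $sJ'=\langle\Pi\rangle_s\leq s^2\left(\frac12\eps+CJ\right)$. By Gronwall's inequality, $J\leq C\eps$. This proves the first estimate and shows that $|p|\leq C\eps$. The second follows by integrating $(s^2m_2)'=s^3p$.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:interior}]
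By Lemma \ref{lem:mean} and \eqref{eqn:Pi}, both $\Pi$ and $\Delta\phi$ have norm at most $C\eps$ in $L^1(B_1)$. The logarithmic potential of $1_{B_1}\Delta\phi$ therefore has norm at most $C\eps$ in $W^{1,1}(B_1)$. Subtracting it from $\phi$ leaves a harmonic function $g$ on $B_1$, and $H=g-yg_y$ satisfies $\|H\|_{L^1(B_1)}\leq C\eps$.

Now $\Delta H=-2g_{yy}=2g_{xx}$, so $H$ is biharmonic. Its derivatives of order at most three are thus bounded by $C\eps$ in $B_{7/8}$. Hence so are $g_{xx}$, $g_{yy}$ and $\nabla g_{xy}=(g_{xxy},g_{xyy})$, as well as $g(0)=H(0)$ and $g_x(0)=H_x(0)$. Set $\alpha=g_y(0)$ and $\beta=g_{xy}(0)$. Taylor's theorem gives $|g-\alpha y-\beta xy|\leq C\eps$ in $B_{7/8}$. So
\begin{equation*}
\psi=\phi-\alpha y-\beta xy\qquad\text{satisfies}\qquad\|\psi\|_{L^1(B_{7/8})}\leq C\eps .
\end{equation*}

We have $\Delta\psi=\Delta\phi$ and $\psi-y\psi_y=\Pi$, and therefore $|\Delta\psi|\leq A_0(|\psi|+|\nabla\psi|)$. In other words, $\psi$ solves a homogeneous linear equation with principal part $\Delta$ and bounded lower order coefficients. The interior estimates \cite[Theorems 9.20 and 9.11]{GT} give $|\psi|+|\nabla\psi|\leq C\eps$ in $B_{3/4}$. Finally, $|\alpha|=|\psi_y(0)|\leq C\eps$, and $\beta=16\langle(\phi-\psi)\sin2\varphi\rangle_{1/2}$ is bounded by $C\eps$ by Lemma \ref{lem:mean}.
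\end{proof}

To reach the boundary we combine the sign of $\Pi$ with the concavity of $h_\pm$.

\begin{proof}[Proof of \eqref{eqn:chord} and \eqref{eqn:wedge}]
By symmetry it is enough to treat $h_+$ and the region $y\geq0$. Let $|x|\leq\frac12$. Since
\begin{equation}\label{eqn:monotone}
\pa_y(\phi/y)=-\Pi/y^2\leq0,
\end{equation}
the bound \eqref{eqn:interior} at $(x,\frac14)$ gives $\phi\leq C_1\eps y$ for $\frac14\leq y\leq h_+(x)$. At $y=h_+(x)$ we have $\phi=\frac12(1-h_+^2)$, and so
\begin{equation}\label{eqn:lower-h}
h_+(x)\geq1-C_1\eps\qquad\text{for }|x|\leq\tfrac12 .
\end{equation}

Set $\sigma=\frac14\min\{h_+(0)-1,1\}\geq0$. We claim that $\sigma\leq C\eps$, and in proving this we may assume that $\sigma>C_1\eps$. For $|x|\leq\frac14$, concavity and \eqref{eqn:lower-h} give $h_+(x)\geq\frac12\left(h_+(0)+h_+(2x)\right)>1+\sigma$. So $\Om$ contains the rectangle $Q=[-\frac14,\frac14]\times[\frac14,1+\sigma]$.

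The function $z=C_1\eps y-\phi$ is non-negative on $Q$. On the top side of $Q$ it is at least $\sigma$, because $d\leq1$. Also $0\leq\Pi=yz_y-z\leq2z_y$, so that $\Delta z-2A_0z_y\leq0$ in $Q$. Let $\kappa>0$ solve $\kappa^2-2A_0\kappa=4\pi^2$, and set
\begin{equation*}
\zeta=\sigma e^{-\kappa}\cos(2\pi x)\left(e^{\kappa(y-1/4)}-1\right).
\end{equation*}
Then $\Delta\zeta-2A_0\zeta_y\geq0$ in $Q$, and $\zeta\leq z$ on $\pa Q$. The maximum principle gives $c\sigma\leq\zeta(0,\frac12)\leq z(0,\frac12)$. By \eqref{eqn:interior}, the right hand side is at most $C\eps$, which proves the claim.

For small $\eps$ we conclude that $1\leq h_+(0)\leq1+C\eps$. With \eqref{eqn:lower-h} and concavity, this bounds both one-sided derivatives of $h_+$ at $0$ by $C\eps$ in absolute value. This gives \eqref{eqn:wedge}, and the bound on $|h_+-1|$ in \eqref{eqn:chord}.

For $|x|\leq\frac12$ we now know that $|\phi/y|\leq C\eps$ both at $y=\frac14$ and at $y=h_+(x)$. By \eqref{eqn:monotone}, on the segment between these points we have $|\phi|\leq C\eps$ and $\int\Pi\ud y\leq C\eps$. For $0\leq y\leq\frac14$ the same bounds follow from \eqref{eqn:interior}. Since $P+u_x^2\leq C\Pi$ by \eqref{eqn:Pi}, this completes the proof of Theorem \ref{thm:approx}.
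\end{proof}

\section{The behaviour of $u$ near its maximum}\label{sec:max}

We now prove Theorem \ref{thm:Hessian}, with $u$ still normalised.

\begin{lem}\label{lem:second}
For $|X|\leq c$,
\begin{equation*}
|u_{xx}+\eps|+|u_{xy}|\leq C\eps|X|^{1/2},\qquad|u_{yy}+1-\eps|\leq C|X|^{1/2}.
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eqn:profile}, $M-u\leq Cd^2\leq C|X|^2$. So $u>\frac12M$ on a disc $B_{2c}\subset B_{3/4}$. On this disc $f(u)$ is Lipschitz, $u\in W^{3,4}_{\mathrm{loc}}$, and $|\Delta u_x|\leq C|u_x|$ almost everywhere. By \eqref{eqn:Pi} and \eqref{eqn:interior}, $|u_x|\leq C\eps$ there. The interior $W^{2,4}$ estimate gives $\|u_x\|_{C^{1,1/2}(B_c)}\leq C\eps$, which implies the first bound. The second follows from $u_{yy}=-f(u)-u_{xx}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hessian}]
For a unit vector $n$ we have $-\pa_n^2u(0)=\eps n_1^2+(1-\eps)n_2^2$. By Lemma \ref{lem:second},
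\begin{equation*}
|\pa_n^2u(X)-\pa_n^2u(0)|\leq C|X|^{1/2}\left(\eps+n_2^2\right)\leq C|X|^{1/2}\,|\pa_n^2u(0)|.
\end{equation*}
This gives \eqref{eqn:ball}.

Let $R=\dist(0,\pa\Om)\geq1$. If $\eps$ is small, then $1-R^{-1}\leq h_+(0)-1\leq C\eps$ by \eqref{eqn:chord}. Otherwise the inequality $1-R^{-1}\leq C\eps$ is trivial.

For the reverse inequality we may assume that $\eps>0$. Differentiating $P$ and using the equation, we find
\begin{equation*}
P_x=2(u_xu_{yy}-u_yu_{xy}),\qquad P_y=2(u_yu_{xx}-u_xu_{xy}).
\end{equation*}
By Lemma \ref{lem:second}, $u_x=-\eps x+O(\eps|X|^{3/2})$ and $u_y=-(1-\eps)y+O(|X|^{3/2})$. Hence
\begin{equation*}
\left|\nabla P-2\eps(1-\eps)X\right|\leq C\eps|X|^{3/2}.
\end{equation*}
As $P(0)=0$, it follows that $P\geq\frac14\eps|X|^2$ on a disc whose radius depends only on $K$. Also $G(u)\leq C|X|^2$. So, on this disc with its centre removed, $d>0$ and
\begin{equation*}
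1-|\nabla d|^2=P/G(u)\geq c\eps .
\end{equation*}
We integrate the derivative of $d$ along the segment from $0$ to a nearest boundary point, using $|\nabla d|\leq1$ outside the disc. This gives $1\leq R-c\eps$, and so $1-R^{-1}\geq c\eps$.
\end{proof}

\section{The lower bound in terms of the shape of the domain}\label{sec:geometric}

It remains to prove Theorem \ref{thm:geometric}. The second inequality in \eqref{eqn:geometric} holds because $\theta=1$ on a half-line at distance at most $\frac12\diam\Om$ from any given $x$.

For the first, let $u$ be normalised. Since $\cJ_\gamma\leq2/\gamma$, it is enough to find $\eta_0=\eta_0(K)>0$ such that
\begin{equation}\label{eqn:goal}
\cJ_\gamma(\Om)\leq C\eta\qquad\text{whenever }\eps<\eta\leq\eta_0 .
\end{equation}
We fix such an $\eta$, and use Theorem \ref{thm:approx} with $\eta$ in place of $\eps$ on the right hand sides. The idea is that $\phi$ is a supersolution of a linear equation in the whole plane. Any part of $\pa\Om$ that enters the strip $|y|<1$ acts as a source for this equation, and the smallness of $\phi$ on $x=0$ limits these sources.

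Set $A=0$ if $f$ is non-decreasing, and $A=A_0$ otherwise, so that $\Delta\phi\leq A\Pi$ in $\Om$. The Lipschitz function
\begin{equation*}
\Phi=\tfrac12\left(1-d^2\right)=\tfrac12\left(1-y^2\right)-\phi
\end{equation*}
is positive in $\Om$ and vanishes outside. In $\Om$ its Laplacian is bounded, and is at least $-1-A\Pi$. Applying Kato's inequality to $(\Phi-\tau)_+$ and letting $\tau\downarrow0$, we see that the distribution
\begin{equation*}
\nu=\Delta\Phi+1_\Om(1+A\Pi)
\end{equation*}
is a non-negative measure on $\R^2$, supported in $\overline\Om$. Outside $\overline\Om$ we have $\Pi=\frac12(1+y^2)>0$, and so
\begin{equation}\label{eqn:nu}
\nu^*:=A\Pi-\Delta\phi=\nu+1_{\R^2\setminus\Om}(1+A\Pi)\geq\nu .
\end{equation}
Since $d$ is $1$-Lipschitz and equals $1$ outside $\Om$, the second bound in \eqref{eqn:wedge} gives $d\geq\min\{|y|,1\}-C\eta(1+|x|)$ on $\R^2$. Therefore
\begin{equation}\label{eqn:phi-lower}
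\phi\geq-C\eta(1+|x|)\ \text{ for }|y|\leq1,\qquad 0\leq\Phi\leq C\eta(1+|x|)\ \text{ for }|y|\geq1.
\end{equation}

Let $\chi$, with $\chi(0)=1$, be the first eigenfunction of the Sturm--Liouville problem
\begin{equation*}
-\chi''+Ay\chi'+2A\chi=\omega^2\chi\ \text{ on }(-1,1),\qquad\chi(\pm1)=0 .
\end{equation*}
This operator is symmetric and positive for the weight $e^{-Ay^2/2}$. So we may take $\omega>0$, and $\chi$ is even, with $\chi\asymp1-|y|$. We will prove \eqref{eqn:goal} with $\gamma=2\omega$. When $A=0$ we have $\chi=\cos(\frac12\pi y)$, and so $\gamma=\pi$. Define a function $m$ and a non-negative measure $\Lambda$ on $\R$ by
\begin{equation*}
m(x)=\int_{-1}^1\phi(x,y)\chi(y)\ud y,\qquad\Lambda(E)=\int_{E\times(-1,1)}\chi(y)\ud\nu^* .
\end{equation*}

\begin{lem}\label{lem:m}
We have $\int_\R e^{-\omega|t|}\ud\Lambda(t)\leq C\eta$, and $m(x)\leq C\eta e^{\omega|x|}$ for all $x$.
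\end{lem}

\begin{proof}
Since $\phi$ is locally Lipschitz, we may test \eqref{eqn:nu} against $\xi(x)\chi(y)$, where $\xi\in C_c^\infty(\R)$ and $\chi$ is extended by zero. After integrating by parts in $y$, we obtain
\begin{equation*}
-m''+\omega^2m=\Lambda-\beta,\qquad\beta(x)=\chi'(1)\left(\phi(x,1)+\phi(x,-1)\right).
\end{equation*}
By \eqref{eqn:phi-lower}, $0\leq\beta\leq C\eta(1+|x|)$. The function $m$ is constant outside $(x_-,x_+)$, and so
\begin{equation*}
2\omega\,m(x)=\int_\R e^{-\omega|x-t|}\ud\Lambda(t)-\int_\R e^{-\omega|x-t|}\beta(t)\ud t .
\end{equation*}
By \eqref{eqn:chord}, $m(0)\leq C\eta$. Setting $x=0$ therefore gives the first claim. The second follows from it, because $\beta\geq0$ and $e^{-\omega|x-t|}\leq e^{\omega|x|}e^{-\omega|t|}$.
\end{proof}

Define $T$ by $\eta e^{\omega T}=c_1$. The small constant $c_1=c_1(K)$ is fixed in the next lemma, and we then take $\eta_0$ so small that $T\geq2$.

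\begin{lem}\label{lem:slope}
If $c_1$ is sufficiently small, then $\int_{-T}^Te^{-\omega|t|}\,\theta(t)\ud t\leq C\eta$ in the normalised coordinates.
\end{lem}

\begin{proof}
In the first two paragraphs the constants are independent of $c_1$. Let $|x|\leq T$, so that $\eta(1+|x|)\leq Cc_1$. By Lemma \ref{lem:m} and \eqref{eqn:phi-lower}, $\int_{-1}^1|\phi|\chi\ud y\leq Cc_1$. As $\phi$ is $2$-Lipschitz for $|y|\leq1$, it follows that $|\phi|\leq Cc_1^{1/3}$ there. Outside $\Om$ we have $\phi=\frac12(1-y^2)$. Using \eqref{eqn:wedge} and \eqref{eqn:phi-lower} again, we conclude that $[-T,T]\subset(x_-,x_+)$, and that
\begin{equation}\label{eqn:close}
\left|\Phi-\tfrac12(1-y^2)_+\right|+|h_\pm(x)-1|\leq Cc_1^{1/3}\qquad\text{for }|x|\leq T,\ y\in\R .
\end{equation}

Fix $\xi\in C_c^\infty\left((0,1)\times(0,2)\right)$ with $0\leq\xi\leq1$ and $\int\xi(x,1)\ud x=\frac12$. For $0\leq t\leq T-1$, set $\xi_t(x,y)=\xi(x-t,y)$. Since $\Pi\geq0$,
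\begin{equation*}
\int\xi_t\ud\nu\geq\int_{\R^2}\Phi\,\Delta\xi_t+\int_\Om\xi_t .
\end{equation*}
If $\Phi$ is replaced by $\frac12(1-y^2)_+$ and $\Om$ by the strip $|y|<1$, the right hand side becomes $\int\xi_t(x,1)\ud x=\frac12$. By \eqref{eqn:close} we can therefore fix $c_1$ so that
\begin{equation}\label{eqn:flux}
\nu\left((t,t+1)\times(0,2)\right)\geq\tfrac14\qquad\text{for }0\leq t\leq T-1 .
\end{equation}

Let $b(t)=(1-h_+(t))_+$, and suppose that $b(t)>0$. Since $h_+$ is concave and $h_+(0)\geq1$, it is decreasing on $[t,t+1]$. The mass in \eqref{eqn:flux} then lies in $0<y\leq1-b(t)$, where $\chi\geq c\,b(t)$. Thus in all cases $b(t)\leq C\Lambda\left((t,t+1)\right)$, and Lemma \ref{lem:m} gives
\begin{equation*}
\int_0^{T-1}e^{-\omega t}\,b(t)\ud t\leq C\eta .
\end{equation*}
For $0<t\leq T-2$, concavity and \eqref{eqn:wedge} give
\begin{equation*}
-C\eta\leq-h_+'(t)\leq h_+(t)-h_+(t+1)\leq C\eta(1+t)+b(t+1).
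\end{equation*}
Hence $\int_0^{T-2}e^{-\omega t}|h_+'|\ud t\leq C\eta$. The same argument applies to $h_-$, and to $t<0$. For $T-2\leq|t|\leq T$ we use $\theta\leq1$ and $e^{-\omega T}=\eta/c_1$.
\end{proof}

Definition \ref{defn:J} measures lengths in units of the minimal width $\ell\geq2$, which may exceed the width of our strip. The last step accounts for this.

\begin{proof}[Proof of \eqref{eqn:goal}]
Suppose first that $\ell\leq2+2/T$. Then $2/\ell\geq1-1/T$, so $e^{-2\omega|t|/\ell}\leq e^\omega e^{-\omega|t|}$ for $|t|\leq T$. Taking $x=0$ in Definition \ref{defn:J} and using Lemma \ref{lem:slope},
\begin{equation*}
\cJ_{2\omega}(\Om)\leq\frac1\ell\int_\R e^{-2\omega|t|/\ell}\,\theta(t)\ud t\leq C\eta+Ce^{-2\omega T/\ell}\leq C\eta .
\end{equation*}

Now suppose that $\ell>2+2/T$, so that $\ell-2>\ell/(T+1)$. Let $h=h_++h_-$. Since $T$ grows only like $\log(1/\eta)$, for small $\eta_0$ we have $h(0)\leq2+C\eta<1+\frac12\ell$. On the other hand $\sup h\geq\ell$, because $\Om-\Om$ contains the disc $B_\ell$. So there is a point $\bar x$, closest to $0$, at which $h(\bar x)=1+\frac12\ell$. We may assume that $\bar x>0$. By \eqref{eqn:wedge},
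\begin{equation*}
\frac{\ell}{2(T+1)}\leq h(\bar x)-2\leq C\eta(1+\bar x),
\end{equation*}
and so $\bar x\geq\ell T$ if $\eta_0$ is small. By concavity $h'>0$ on $(0,\bar x)$, while $h_\pm'\leq C\eta$ there by \eqref{eqn:wedge}. Hence $\theta\leq C\eta$ on $(0,\bar x)$. Taking $x=\frac12\bar x$ in Definition \ref{defn:J},
\begin{equation*}
\cJ_{2\omega}(\Om)\leq C\eta+2\int_{T/2}^\infty e^{-2\omega s}\ud s\leq C\eta .
\end{equation*}
This proves \eqref{eqn:goal}, and completes the proof of Theorem \ref{thm:geometric}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AX} B.~Andrews and C.~Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. 349 (2019).

\bibitem{BCDT} D.~Bartolucci, P.~Cosentino, R.~Dutta and P.-D.~Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

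\bibitem{B1} T.~Beck, \emph{The torsion function of convex domains of high eccentricity}, arXiv:1809.09212.

\bibitem{B2} T.~Beck, \emph{Uniform level set estimates for ground state eigenfunctions}, SIAM J. Math. Anal. 50 (2018), arXiv:1709.02462.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).

\bibitem{CC} X.~Cabr\'e and S.~Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. 4 (1998).

\bibitem{CLPZZ} H.-G.~Chen, P.~Luo, S.~Peng, F.~Zhong and Y.~Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem{DGM} F.~De~Regibus, M.~Grossi and D.~Mukherjee, \emph{Uniqueness of the critical point for semi-stable solutions in $\R^2$}, Calc. Var. Partial Differential Equations 60 (2021).

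\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{HNS} F.~Hamel, N.~Nadirashvili and Y.~Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016), arXiv:1304.3355.

\bibitem{Li} C.-S.~Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994).

\bibitem{MP} R.~Magnanini and G.~Poggesi, \emph{The location of hot spots and other extremal points}, arXiv:2005.13175.

\bibitem{ML} L.~G.~Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes 9 (1971).

\bibitem{Mo} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).

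\bibitem{Pa} L.~E.~Payne, \emph{Bounds for the maximum stress in the Saint Venant torsion problem}, Indian J. Mech. Math., special issue (1968).

\bibitem{Sp} R.~Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.

\bibitem{St} S.~Steinerberger, \emph{Topological bounds for Fourier coefficients and applications to torsion}, J. Funct. Anal. 274 (2018), arXiv:1705.02651.

\bibitem{Zh} Y.~R.-Y.~Zhang, \emph{Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets}, arXiv:2607.06031.

\end{thebibliography}

\end{document}
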